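\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,bm}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Om}{\Omega_\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\cA}{\mathcal{A}}
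\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title[Euler equations in a thin network]{Junction conditions and difference estimates for the compressible Euler equations in a thin network of pipes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study irrotational solutions to the isentropic Euler equations in a two- or three-dimensional network of pipes of thickness $\ep$, and determine the vertex conditions of the one-dimensional limit problem.
A smooth subsonic flow on the graph is a limit of uniformly subsonic irrotational flows with bounded time derivative if and only if, at each vertex, mass is conserved, the Bernoulli function is continuous, and the junction is not choked.
In particular, the frequently used conditions of equal pressure and of equal momentum flux fail in general in this limit.
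The flows in the thin network are constructed on any compact time interval on which the limit flow has these properties, without smallness of the data and with an error of the sharp order $\ep$.
The proof extends the flow on the graph by steady flows through the junctions and compares solutions with this extension by a weak-strong uniqueness argument which involves only its time derivatives.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

\subsection{Problem setting and main results}
Let $d\in\{2,3\}$, and let $\Gamma\subset\R^d$ be a finite connected graph whose edges are segments meeting only at their endpoints.
An edge $e$ has length $\ell_e$ and carries a cross-section $S_e$, which is a bounded smooth domain of measure $A_e$ in the linear hyperplane orthogonal to $e$.
Whenever a vertex $v$ is fixed, we parametrize each edge $e\ni v$ by $v+s\ba_e$ with $0\le s\le\ell_e$ and $|\ba_e|=1$.
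To $v$ we attach a \emph{junction} $J_v\subset\R^d$.
This is a simply connected smooth domain which is the disjoint union of a bounded set $K_v$ and the half-cylinders
\[
C_e:=\{\sigma\ba_e+z\mid \sigma>1,\ z\in S_e\},\qquad e\ni v.
\]
The closures of the $C_e$ are assumed to be disjoint, and their lateral boundaries to lie in $\partial J_v$.
For small $\ep>0$, the thin network is the smooth bounded domain
\[
\Om:=\bigcup_v\,(v+\ep K_v)\cup\bigcup_e\,\{v+s\ba_e+\ep z\mid \ep<s<\ell_e-\ep,\ z\in S_e\}.
\]
We call the sets in the first union the \emph{cores} and those in the second the \emph{pipes}.
Vertices of degree one and two are allowed; they describe closed ends, elbows, and abrupt changes of the cross-section.

Let $1<\gamma\le3$ and $p(\rho):=\rho^\gamma/\gamma$, and let $\bn$ be the outer unit normal.
Our subject is the isentropic Euler system
\begin{equation}\label{E:Euler}
\left\{
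\begin{aligned}
&\partial_t\rho^\ep+\dv(\rho^\ep\bu^\ep)=0,\quad
\partial_t(\rho^\ep\bu^\ep)+\dv(\rho^\ep\bu^\ep\otimes\bu^\ep)+\nabla p(\rho^\ep)=\mathbf 0\quad\text{in }\Om,\\
&\bu^\ep\cdot\bn=0\quad\text{on }\partial\Om.
\end{aligned}\right.
\end{equation}
For $d=\gamma=2$ it is the shallow water system in a network of canals.
In applications, \eqref{E:Euler} is replaced on each edge by the one-dimensional system, which for smooth solutions reads
\begin{equation}\label{E:Edge}
\partial_t\rho+\partial_s(\rho u)=0,\qquad \partial_tu+\partial_sB=0,\qquad B:=\frac{u^2}2+\frac{\rho^{\gamma-1}}{\gamma-1}.
\end{equation}
Conservation of mass at the vertices does not close this problem, and the choice of the remaining conditions is a long-standing question in the theory of flows on networks.
The main candidates are continuity of the pressure \cite{BHK}, of the momentum flux $\rho u^2+p$ \cite{CG}, and of the Bernoulli function $B$ \cite{LS,Rei}.
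We answer the question for smooth subsonic irrotational flows by passing to the limit in \eqref{E:Euler}.
The conditions that we obtain are
\begin{equation}\label{E:Vertex}
\sum_{e\ni v}m_e(t)=0,\qquad B_e(t,0)=B_v(t)\quad\text{for all }e\ni v.
\end{equation}
Here the subscript $e$ denotes restriction to $e$, $m_e(t):=A_e(\rho_eu_e)(t,0)$, and $B_v$ is not prescribed.

We describe a state of the gas by $W=(B,\bu)$, where $B=|\bu|^2/2+\rho^{\gamma-1}/(\gamma-1)$.
The density and the mass flux are then the functions
\[
\varrho(W):=\bigl\{(\gamma-1)(B-|\bu|^2/2)\bigr\}^{1/(\gamma-1)},\qquad \bj(W):=\varrho(W)\bu,
\]
and the subsonic states, for which $|\bu|^2<\rho^{\gamma-1}$, form the convex set
\[
\cU:=\{(B,\bu)\mid B>0,\ |\bu|<q(B)\},\qquad q(B)^2:=\frac{2(\gamma-1)}{\gamma+1}B.
\]
A \emph{junction flow} with parameters $B>0$ and $m=(m_e)_{e\ni v}$ is a weak solution $\varphi$ of
\begin{equation}\label{E:Junc}
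\dv\bj(B,\nabla\varphi)=0\ \text{ in }J_v,\qquad \partial_{\bn}\varphi=0\ \text{ on }\partial J_v,\qquad \|\nabla\varphi\|_{L^\infty(J_v)}<q(B),
\end{equation}
such that $\int_{K_v}\varphi=0$ and the flux of $\bj(B,\nabla\varphi)$ along $C_e$ equals $m_e$.
Let $\cA_v$ be the set of $(B,m)$ for which a junction flow exists.

\begin{definition}
Let $I$ be an open interval, and let $(\rho,u)$ with $\rho>0$ solve \eqref{E:Edge} and be smooth on $I\times[0,\ell_e]$ for each $e$.
Put $V_e:=(B_e,u_e\ba_e)$.
We call $(\rho,u)$ an \emph{unchoked network flow} on $I$ if each $V_e$ has values in $\cU$, \eqref{E:Vertex} holds, and $(B_v(t),m(t))\in\cA_v$ for all $v$ and $t\in I$.
\end{definition}

The last requirement is automatic when the Mach numbers at $v$ are below a threshold depending only on $J_v$ and $\gamma$.
It can cease to hold only when the maximal speed of the junction flow reaches the speed of sound (Proposition \ref{P:Junc}).

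The \emph{constant extension} $\overline V$ equals $V_e(t,s)$ in the pipes.
In the core at $v$, its velocity is zero and its Bernoulli function is the mean of the values $B_e(t,0)$, $e\ni v$.
In Section \ref{S:Ext} we construct a smooth extension $V_\E$ which also resolves the flow in the junctions.
It satisfies
\begin{equation}\label{E:Omega}
|V_\E-\overline V|\le c\,\omega_\ep,\qquad \omega_\ep(x):=\ep+\sum_v e^{-\mu|x-v|/\ep},
\end{equation}
for some $\mu>0$.
We use the normalized inner product and norms
\[
(f,g):=\frac1{\ep^{d-1}}\int_{\Om}f\cdot g\,dx,\qquad \|f\|:=(f,f)^{1/2},\qquad
\cN[f]:=\sum_{k+|\beta|\le3}\|\partial_t^k(\ep\partial_x)^\beta f\|.
\]
Thus $\|1\|$ is of order one and $\|V_\E-\overline V\|\le c\ep^{1/2}$.
For a smooth solution $W^\ep$ of \eqref{E:Euler}, let
\[
D^\ep(t):=\cN[W^\ep-V_\E](t).
\]
The time derivatives at $t=0$ can be computed from the equations, so $D^\ep(0)$ depends only on the initial datum.
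A smooth datum is \emph{compatible} if these derivatives satisfy $\partial_t^k\bu^\ep\cdot\bn=0$ on $\partial\Om$ for all $k\ge0$.

\begin{theorem}\label{T:Main}
Let $(\rho,u)$ be an unchoked network flow on $I\supset[0,T]$.
There exist $\ep_0,\delta,C>0$ and a compact set $\cK\subset\cU$ such that the following holds for $0<\ep\le\ep_0$.
\begin{enumerate}
\item[(i)] For each compatible irrotational datum with $D^\ep(0)\le\delta\ep^{1/2}$, the system \eqref{E:Euler} has a smooth irrotational solution $W^\ep$ on $[0,T]$ with values in $\cK$, and
\begin{equation}\label{E:Main}
D^\ep(t)+\ep^{1/2}\|[W^\ep-V_\E](t)\|_{L^\infty(\Om)}\le C\{D^\ep(0)+\ep\},\qquad t\in[0,T].
\end{equation}
\item[(ii)] There exists a datum as in {\rm(i)} with $D^\ep(0)\le C\ep$.
\item[(iii)] If $u(0,\cdot)$ vanishes and $\rho(0,\cdot)$ is constant near each vertex, then $\overline V(0)$ is a datum as in {\rm(i)}, and it has $D^\ep(0)=0$.
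\end{enumerate}
\end{theorem}

In case (iii) the data need no preparation: one starts from plane waves in the pipes and lets them run into the junctions.
The next result shows that the hypotheses on $(\rho,u)$ are also necessary.

\begin{theorem}\label{T:Iff}
Let $(\rho,u)$ with $\rho>0$ solve \eqref{E:Edge} and be smooth on $I\times[0,\ell_e]$ for each $e$, with no condition imposed at the vertices.
The following are equivalent.
\begin{enumerate}
\item[(a)] $(\rho,u)$ is an unchoked network flow on $I$.
\item[(b)] On each compact interval $I_0\subset I$ there exist, for all small $\ep$, smooth irrotational solutions $W^\ep$ of \eqref{E:Euler} with values in a fixed compact subset of $\cU$ such that
\[
\sup_\ep\sup_{t\in I_0}\|\partial_tW^\ep(t)\|<\infty,\qquad \lim_{\ep\to0}\sup_{t\in I_0}\|[W^\ep-\overline V](t)\|=0.
\]
\end{enumerate}
\end{theorem}

Along the subsonic states with a fixed value of $B$, we have
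\[
\frac{dp}{du}=-\rho u,\qquad \frac{d}{du}(\rho u^2+p)=\rho u\Bigl(1-\frac{u^2}{\rho^{\gamma-1}}\Bigr).
\]
Hence a limit as in (b) has continuous pressure, or continuous momentum flux, at a vertex only when all the speeds $|u_e|$ agree there.
For an explicit example, let $\Gamma$ be a cycle with one additional dead-end edge, and let all $A_e$ be equal.
Take a slow uniform flow along the cycle and the state of rest with the same $B$ in the dead end.
This flow satisfies (a) and violates both competing conditions.

The shape of a junction and the angles between the pipes do not appear in \eqref{E:Vertex}.
They enter at the next order.
Let $\varphi(t,\cdot)$ be the junction flow with parameters $(B_v(t),m(t))$, put $W_v:=(B_v,\nabla\varphi)$, and define
\begin{equation}\label{E:LM}
\begin{aligned}
L_{v,e}(t)&:=\lim_{\sigma\to\infty}\{\varphi(t,\sigma\ba_e+z)-u_e(t,0)\sigma\},\\
M_v(t)&:=\int_{K_v}\varrho(W_v)\,d\xi+\sum_{e\ni v}\Bigl(\int_{C_e}\{\varrho(W_v)-\rho_e(t,0)\}\,d\xi-A_e\rho_e(t,0)\Bigr).
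\end{aligned}
\end{equation}
These are well-defined smooth functions of $t$ by Proposition \ref{P:Junc}.

\begin{theorem}\label{T:First}
Let $W^\ep$ be the solution with the datum of Theorem \ref{T:Main} {\rm(iii)}.
As $\ep\to0$, the cross-sectional means of $(\rho^\ep-\rho)/\ep$ and $(\bu^\ep\cdot\ba_e-u)/\ep$ converge weakly in $L^2_{\rm loc}([0,T]\times(0,\ell_e))$ to functions $\rho^1$ and $u^1$ which vanish at $t=0$.
With $j^1:=\rho u^1+u\rho^1$ and $B^1:=uu^1+\rho^{\gamma-2}\rho^1$, they satisfy
\[
\partial_t\rho^1+\partial_sj^1=0,\qquad\partial_tu^1+\partial_sB^1=0
\]
on the edges and, at each vertex,
\begin{equation}\label{E:Vertex1}
\sum_{e\ni v}A_ej^1_e(t,0)=-\frac{dM_v}{dt},\qquad B_e^1(t,0)+\frac{dL_{v,e}}{dt}\ \text{ is independent of }e\ni v.
\end{equation}
In particular, if some $M_v$ or some difference $L_{v,e}-L_{v,e'}$ is not constant on $[0,T]$, then the error of the model \eqref{E:Edge}--\eqref{E:Vertex} away from the vertices is of order $\ep$ and is not $o(\ep)$.
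\end{theorem}

Finally, there is a difference estimate for subsonic weak solutions which needs neither regularity nor preparation of the data.
It concerns the system
\begin{equation}\label{E:Forced}
\partial_t\varrho(W)+\dv\bj(W)=0,\qquad \partial_t\bu+\nabla B=\bff,\qquad \bu\cdot\bn|_{\partial\Om}=0.
\end{equation}

\begin{theorem}\label{T:Weak}
Let $(\rho,u)$ be an unchoked network flow on $I\supset[0,T]$, and let $\cK\subset\cU$ be compact.
There is $C>0$ such that, for small $\ep$, every weak solution $W^\ep$ of \eqref{E:Forced} with values in $\cK$ (Definition \ref{D:Weak}) satisfies
\[
\|[W^\ep-V_\E](t)\|^2\le C\Bigl(\|W_0^\ep-V_\E(0)\|^2+\int_0^t\|\bff\|^2\,dt'+\ep^2\Bigr)\quad\text{for a.a. }t\in(0,T).
\]
\end{theorem}

For $\bff=\mathbf0$, \eqref{E:Forced} is the system of unsteady potential flow, whose jump conditions differ from those of \eqref{E:Euler}.
Every Lipschitz solution of \eqref{E:Euler} with values in $\cK$ is a weak solution of \eqref{E:Forced} with $\bff=\nabla|\bu|^2/2-(\bu\cdot\nabla)\bu$, and $|\bff|\le c|\curl\bu|$.
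So Theorem \ref{T:Weak} also applies to such solutions when their vorticity is small.

\begin{remark}
Some restriction on the vorticity is needed for any result of this kind.
Suppose that $J_v$ has three ends, two of which belong to a full cylinder $\R\ba+S\subset J_v$.
For $U\in C_c^\infty(S)$, a constant density and the velocity $U(z)\ba$, extended by zero, form a smooth steady Euler flow in $J_v$, and after scaling in $\ep J_v$.
If $U$ tends boundedly to a nonzero constant as $\ep\to0$, the limit has continuous pressure and discontinuous $B$.
Our results say nothing about such separated flows, nor about limit flows with shocks.
\end{remark}

\subsection{Idea of proof}
We follow the strategy of Miura \cite{Miu} for the Navier--Stokes equations in a thin spherical shell.
Instead of averaging the solution on the thin domain, he extends the limit solution so that the constraints hold exactly, estimates the residual in a dual norm, and lets the extension act as the strong solution in a weak-strong uniqueness argument.

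In a network, an extension with a small residual has to turn the corners of the junctions.
We build it from the junction flows at the level of the velocity potential.
Then irrotationality, the boundary condition, and the equation $\partial_t\bu+\nabla B=\mathbf0$ hold exactly.
The residual of the continuity equation is of order one in the junctions, but of order $\ep$ in the dual of $H^1$.

The obstacle is that $\nabla V_\E$ is of order $1/\ep$.
The usual relative energy inequality for the Euler equations contains the gradient of the strong solution and would give a factor $e^{ct/\ep}$.
We use instead the relative energy in the variables $(\rho,\bu)$, which is coercive on subsonic states.
Its evolution involves only $\partial_tV_\E$, and this is bounded uniformly in $\ep$.
The same functional was used for one-dimensional gas networks by Egger and Giesselmann \cite{EG}; the general method goes back to Dafermos \cite{Daf}.
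This proves Theorem \ref{T:Weak}.

For Theorem \ref{T:Main} we must also show that the solution exists and remains subsonic.
We differentiate only in time, which preserves the above structure, and recover the scaled space derivatives from an elliptic estimate, as in \cite{DH,AMM}.
The Sobolev inequality in $\Om$ loses a factor $\ep^{-1/2}$.
An $L^2$ bound for the residual, which is only of order $\ep^{1/2}$, would therefore not close the argument, but the dual bound of order $\ep$ does.
To obtain prepared data, we start from the extension at a negative time, with its residual as a source, and switch the source off smoothly.
This is similar to the optimal balance procedure of geophysical fluid dynamics \cite{GMO}, and it avoids higher order matched expansions.

\subsection{Literature overview}
Hyperbolic systems on networks are surveyed in \cite{BCGHP}.
Continuity of the pressure was proposed for gas networks by Banda, Herty, and Klar \cite{BHK}, and continuity of the momentum flux by Colombo and Garavello \cite{CG}.
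The conditions \eqref{E:Vertex} themselves are not new.
Leugering and Schmidt \cite{LS} obtained them for canals from a one-dimensional variational principle, and Reigstad \cite{Rei} showed that they respect the energy inequality while the other two need not.
Further conditions are proposed in \cite{HHW,BPR}, and two-dimensional simulations of junctions are reported in \cite{HS}.
For classical solutions of one-dimensional boundary value problems such as \eqref{E:Edge}--\eqref{E:Vertex}, see \cite{LY}.

For compressible fluids, the closest rigorous result known to us is due to Bella, Feireisl, Lewicka, and Novotn\'y \cite{BFLN}.
They derived the quasi-one-dimensional Euler and Navier--Stokes equations from weak solutions in a single thin nozzle; see also \cite{BKM,Li}.
There the cross-section varies on the scale of the length of the nozzle, so the extended velocity has a bounded gradient.
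This excludes junctions, elbows, and abrupt changes of the cross-section.

For thin domains with junctions, the Kirchhoff conditions were justified for the Neumann Laplacian in \cite{KZ,RS}.
Joly and Semin \cite{JS} found their first order correction in linear acoustics, of which \eqref{E:Vertex1} is a nonlinear counterpart.
Linearization about a state of rest cannot distinguish the three candidates, since they agree to first order there.
Viscous incompressible flows with the no-slip condition, for which the limit is of Poiseuille type, are treated in \cite{MP}.
Steady subsonic potential flows in an infinite nozzle were constructed up to the critical flux by Du, Xin, and Yan \cite{DXY}; Proposition \ref{P:Junc} is a version for several outlets.
To our knowledge, no vertex condition for the nonlinear time-dependent system \eqref{E:Edge} had been derived rigorously from the multi-dimensional equations.

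\subsection{Organization of the paper}
Section \ref{S:Pre} collects notation and inequalities in $\Om$.
Section \ref{S:Sol} treats the problem in $\Om$ for fixed $\ep$ and the steady problem in a junction.
The extension is constructed in Section \ref{S:Ext}.
We prove Theorems \ref{T:Weak} and \ref{T:Main} in Section \ref{S:Diff}, and Theorems \ref{T:Iff} and \ref{T:First} in Section \ref{S:Limit}.

\section{Preliminaries}\label{S:Pre}

\subsection{Basic notations}
Constants $c>0$ may depend on $\gamma$, the geometry, the network flow, and the compact time interval under consideration, but not on $\ep$.
For a positive function $\omega$, we write $f=\cO(\omega)$ on a set if
\[
|\partial_t^k(\ep\partial_x)^\beta f|\le c_{k,\beta}\,\omega\quad\text{there for all }k\text{ and }\beta.
\]
With $\alpha:=\varrho^{2-\gamma}>0$, direct differentiation gives
\begin{equation}\label{E:Der}
\partial_B\varrho=\alpha,\qquad\partial_\bu\varrho=-\alpha\bu,\qquad\partial_B\bj=\alpha\bu,\qquad
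\partial_\bu\bj=\bH:=\varrho\mathbf I_d-\alpha\bu\otimes\bu.
\end{equation}
The matrix $\bH$ is symmetric and positive definite on $\cU$, and $\bH\bn=\varrho\bn$ if $\bu\cdot\bn=0$.
Integrating \eqref{E:Der} along a segment, we find for $W,W'$ in a compact convex subset of $\cU$ that
\begin{equation}\label{E:Mono}
|\bu-\bu'|^2\le c\{\bj(W)-\bj(W')\}\cdot(\bu-\bu')+c'|B-B'|^2,
\end{equation}
with constants $c,c'$ depending on the set.

We also use the variables $Z=(\rho,\bu)$ and the energy density
\begin{equation}\label{E:Energy}
F(Z):=\frac{\rho|\bu|^2}2+\frac{\rho^\gamma}{\gamma(\gamma-1)},\qquad DF=(B,\bj),\qquad
D^2F=\begin{pmatrix}\rho^{\gamma-2}&\bu^{\mathrm T}\\ \bu&\rho\mathbf I_d\end{pmatrix}.
\end{equation}
The map $W\mapsto Z$ is a diffeomorphism of $\cU$ onto $\{\rho>0,\ |\bu|<\rho^{(\gamma-1)/2}\}$.
The latter set is convex since $\gamma\le3$, and $D^2F$ is positive definite on it.

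\subsection{Thin network}
Let $\|f\|_k:=\sum_{|\beta|\le k}\|(\ep\partial_x)^\beta f\|$.
Then $\ep^{-1/2}\|f\|_k$ is equivalent to the $H^k$-norm of $f(\ep\,\cdot)$ on $\ep^{-1}\Om$.
This domain is made of translates of the sets $K_v$ and of cylinders with fixed cross-sections, so its boundary is smooth uniformly in $\ep$.
The embeddings $H^2\subset L^\infty$ and $H^1\subset L^4$ on it give
\begin{equation}\label{E:Sob}
\|f\|_{L^\infty(\Om)}\le c\ep^{-1/2}\|f\|_2,\qquad \bigl\||f|^2\bigr\|\le c\ep^{-1/2}\|f\|_1^2.
\end{equation}
Near a vertex $v$ we use the variable $\xi=(x-v)/\ep\in J_v$.
We extend the axial coordinate $\sigma=s/\ep$ of the ends $C_e$ by $\sigma:=1$ on $K_v$.
Note that $J_v':=J_v\cap\{\sigma<2\}$ is a bounded Lipschitz domain.

\begin{lemma}\label{L:Conc}
For $\eta\in H^1(\Om)$, we have $(\omega_\ep,|\eta|)\le c\ep(\|\eta\|+\|\nabla\eta\|)$.
\end{lemma}

\begin{proof}
Let $X:=\|\eta\|+\|\nabla\eta\|$.
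By the one-dimensional Sobolev inequality on lines parallel to the axis, the mean of $\eta^2$ over any cross-section of a pipe is at most $cX^2$.
Since the integral of $\omega_\ep$ along such a line is at most $c\ep$, the pipes contribute at most $c\ep X$.
By the Poincar\'e inequality on $J_v'$, the mean of $\eta^2$ over a core is at most $cX^2+c\ep\|\nabla\eta\|^2$.
The cores have normalized measure at most $c\ep$, so they also contribute at most $c\ep X$.
\end{proof}

\begin{lemma}\label{L:Ell}
Let $\mathbf G=\cO(1)$ be a smooth, symmetric, uniformly positive definite matrix field on $\overline{\Om}$ such that $\mathbf G\bn$ is parallel to $\bn$ on $\partial\Om$.
If $\bw$ is smooth, $\curl\bw=0$, and $\bw\cdot\bn=0$ on $\partial\Om$, then
\[
\|\bw\|_{k+1}\le c\bigl(\|\ep\dv(\mathbf G\bw)\|_k+\|\bw\|\bigr),\qquad k=0,1,2.
\]
\end{lemma}

\begin{proof}
Cover $\ep^{-1}\Om$ by interior balls and boundary charts of a fixed size, such that slightly larger patches are simply connected and have bounded overlap.
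On a larger patch, $\bw=\nabla\psi$, where $\psi$ has mean zero and satisfies the homogeneous conormal condition on the physical boundary.
The rescaled coefficients are bounded with all derivatives.
The local $H^{k+2}$-estimate for the conormal problem and the Poincar\'e inequality bound the $H^{k+1}$-norm of $\nabla\psi$ on the smaller patch by the $H^k$-norm of $\dv(\mathbf G\nabla\psi)$ and the $L^2$-norm of $\nabla\psi$ on the larger one.
We sum the squares and scale back.
\end{proof}

\section{Definition and properties of solutions}\label{S:Sol}

\subsection{Problem on the thin network}
For a smooth source $h$, consider
\begin{equation}\label{E:Source}
\partial_t\varrho(W)+\dv\bj(W)=h,\qquad\partial_t\bu+\nabla B=\mathbf0,\qquad\bu\cdot\bn|_{\partial\Om}=0.
\end{equation}
The second equation preserves $\curl\bu=0$, and then $(\bu\cdot\nabla)\bu=\nabla|\bu|^2/2$.
Hence, for $h=0$, the smooth irrotational solutions of \eqref{E:Source} and \eqref{E:Euler} with positive density are the same.
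Compatibility of a datum for \eqref{E:Source} is defined as in the introduction.

\begin{proposition}\label{P:Local}
Fix $\ep$, let $h\in C^\infty(I\times\overline{\Om})$, and let $W_0\in C^\infty(\overline{\Om};\cU)$ be a compatible datum at $t_0\in I$.
Then \eqref{E:Source} has a unique smooth solution with $W(t_0)=W_0$ on some interval $[t_0,t_1)$.
It can be continued within $I$ as long as $W$ stays in a compact subset of $\cU$ and $\partial_tW$ and $\nabla W$ stay bounded.
\end{proposition}

\begin{proof}
Put $B=-\partial_t\psi$ and $\bu=\bu_0+\nabla\psi$ with $\psi(t_0)=0$.
Then \eqref{E:Source} is a scalar second order equation in divergence form with the conormal condition $\bj\cdot\bn=0$.
By \eqref{E:Der}, the derivative of $(\varrho,\bj)$ with respect to $(\partial_t\psi,\nabla\psi)$ is symmetric, its time-time entry $-\alpha$ is negative, and its spatial block $\bH$ is positive definite.
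The statement is thus a special case of the local existence theorem and continuation criterion of Koch \cite{Koch}; the criterion does not depend on the order of regularity.
\end{proof}

\begin{definition}\label{D:Weak}
Let $\cK\subset\cU$ be compact, $W_0\colon\Om\to\cK$ measurable, and $\bff\in L^2((0,T)\times\Om)^d$.
A measurable map $W\colon(0,T)\times\Om\to\cK$ is a \emph{weak solution} of \eqref{E:Forced} with datum $W_0$ if, for a.a. $t\in(0,T)$,
\begin{align}
(\varrho(W),\eta)\big|_0^t&=\int_0^t\{(\varrho(W),\partial_t\eta)+(\bj(W),\nabla\eta)\}\,dt',\label{E:W1}\\
(\bu,\bm\psi)\big|_0^t&=\int_0^t\{(\bu,\partial_t\bm\psi)+(B,\dv\bm\psi)+(\bff,\bm\psi)\}\,dt',\label{E:W2}\\
(F(Z),1)\big|_0^t&\le\int_0^t(\bff,\bj(W))\,dt'.\label{E:W3}
\end{align}
Here the values at time zero are those given by $W_0$, and $\eta$ and $\bm\psi$ are arbitrary smooth test functions on $[0,T]\times\overline{\Om}$ with $\bm\psi\cdot\bn=0$ on $\partial\Om$.
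\end{definition}

\subsection{Problem on a junction}
We fix $v$ and write $J=J_v$ and $K=K_v$.
For $\mu>0$ and $\eta\in H^1_{\rm loc}(\overline J)$ with mean $\eta_K$ over $K$, we have
\begin{equation}\label{E:Hardy}
\|e^{-\mu\sigma}(\eta-\eta_K)\|_{L^2(J)}\le c_\mu\|e^{-\mu\sigma}\nabla\eta\|_{L^2(J)}.
\end{equation}
This follows from the Poincar\'e and trace inequalities on $J_v'$ and from Hardy's inequality
$\int_1^\infty e^{-2\mu\sigma}|f-f(1)|^2\,d\sigma\le\mu^{-2}\int_1^\infty e^{-2\mu\sigma}|f'|^2\,d\sigma$ on axial lines.
The next lemma is an estimate of Saint-Venant type (cf. \cite{LaSo}).

\begin{lemma}\label{L:SV}
Let $\mathbf G$ be a bounded, symmetric, uniformly positive definite matrix field on $J$.
There is $\mu_0>0$, depending only on $J$ and the ellipticity bounds, such that the following holds for $0<\mu\le\mu_0$.
Let $e^{\mu\sigma}g\in L^2(J)$ and $\int_Jg=0$.
Suppose that $\nabla\psi$ belongs to $L^2(J)$ or to $L^\infty(J)$ and that
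\begin{equation}\label{E:Lin}
\int_J\mathbf G\nabla\psi\cdot\nabla\eta\,d\xi=\int_Jg\eta\,d\xi
\end{equation}
for all $\eta\in H^1_{\rm loc}(\overline J)$ whose gradient has bounded support.
Then
\[
\|e^{\mu\sigma}\nabla\psi\|_{L^2(J)}\le c_\mu\|e^{\mu\sigma}g\|_{L^2(J)}.
\]
\end{lemma}

\begin{proof}
Let $\psi_e(\sigma)$ be the cross-sectional mean of $\psi$ in $C_e$.
For a compactly supported Lipschitz function $f\ge0$ on $[1,\infty)$, put
\[
\eta:=f(1)\psi\ \text{ in }K,\qquad \eta:=f(\sigma)\psi-\int_1^\sigma f'\psi_e\,d\sigma'\ \text{ in }C_e.
\]
In $C_e$ we have $\nabla\eta=f\nabla\psi+f'(\psi-\psi_e)\ba_e$, so $\eta$ is admissible.
The Poincar\'e inequality on $S_e$, the condition $\int_Jg=0$, and \eqref{E:Hardy} yield
\[
\int_Jf|\nabla\psi|^2\le c\int_{J\setminus K}|f'||\nabla\psi|^2
+c_\mu\|e^{\mu\sigma}g\|_{L^2(J)}\|e^{-\mu\sigma}(f+|f'|)\nabla\psi\|_{L^2(J)},
\]
where $f'$ is read as zero in $K$ and $c$ is independent of $\mu$.
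By a cut-off and dominated convergence, this remains true for $f=\exp(2\mu\min\{\sigma,2n-\sigma\})$, $n\ge2$.
For this function, $|f'|\le2\mu f$ and $e^{-\mu\sigma}f\le f^{1/2}$.
If $4c\mu\le1$, we absorb the first term on the right and obtain $\|f^{1/2}\nabla\psi\|_{L^2(J)}\le c_\mu\|e^{\mu\sigma}g\|_{L^2(J)}$.
It remains to let $n\to\infty$.
\end{proof}

The function $u\mapsto\varrho(B,u\ba_e)u$ is odd and has a positive derivative on $(-q(B),q(B))$.
If $(B,m)\in\cA_v$, then $|m_e|/A_e$ does not exceed its value at $\|\nabla\varphi\|_{L^\infty(J)}$.
Hence there is a unique $U_e=U_e(B,m)$ with
\[
A_e\varrho(B,U_e\ba_e)U_e=m_e,\qquad|U_e|<q(B),
\]
and $U_e$ is defined and smooth in a neighborhood of $\cA_v$.

\begin{proposition}\label{P:Junc}
The following statements hold.
\begin{enumerate}
\item[(i)] The set $\cA_v$ is open in $\mathcal P:=\{(B,m)\mid B>0,\ \sum_em_e=0\}$ and contains all points $(B,0)$.
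For $(B,m)\in\cA_v$ the junction flow is unique, and it is a smooth function of $(B,m,\xi)\in\cA_v\times\overline J$.
\item[(ii)] For each compact subset of $\cA_v$ there is $\mu>0$ such that, on this subset,
\[
|\partial_{B,m}^\kappa\partial_\xi^\beta(\varphi-U_e\sigma-L_e)|\le c_{\kappa,\beta}\,e^{-\mu\sigma}\quad\text{in }C_e
\]
for all $\kappa$ and $\beta$, where $L_e$ is a smooth function of $(B,m)$.
\item[(iii)] If $(B_n,m_n)\in\cA_v$ converge to a point of $\mathcal P\setminus\cA_v$, then the junction flows satisfy $\|\nabla\varphi_n\|_{L^\infty(J)}/q(B_n)\to1$.
\end{enumerate}
\end{proposition}

\begin{proof}
The divergence theorem gives $\cA_v\subset\mathcal P$, and $\varphi=0$ is a junction flow for $m=0$.

\emph{Regularity.}
The values of $(B,\nabla\varphi)$ lie in a compact subset of $\cU$.
After modifying $\bj(B,\cdot)$ outside a subsonic ball containing the range of $\nabla\varphi$, the equation \eqref{E:Junc} is uniformly elliptic.
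The local H\"older estimate for the gradient in the conormal problem \cite{Lie} and the Schauder estimates show that $\nabla\varphi$ is smooth on $\overline J$ and bounded with all derivatives.
The bounds depend only on $J$ and the compact subset.
If (iii) failed, a subsequence of $\varphi_n$ would therefore converge locally smoothly to a junction flow with the limit parameters, which is impossible.

\emph{Uniqueness.}
Let $\varphi$ and $\tilde\varphi$ be junction flows with the same parameters, and put
\[
\psi:=\varphi-\tilde\varphi,\qquad\mathbf G:=\int_0^1\bH(B,\nabla\tilde\varphi+\lambda\nabla\psi)\,d\lambda.
\]
A test function in \eqref{E:Lin} is constant far out in each end, and the two flows have the same fluxes.
So \eqref{E:Lin} holds with $g=0$, and Lemma \ref{L:SV} and the normalization give $\psi=0$.

\emph{Decay.}
Fix a smooth function $\chi$ with $0\le\chi\le1$, $\chi=0$ for $\sigma\le3/2$, and $\chi=1$ for $\sigma\ge2$.
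Let $\varphi^0:=0$ in $K$ and $\varphi^0:=U_e\int_1^\sigma\chi$ in $C_e$.
Then $\nabla\varphi^0$ is uniformly subsonic, tangent to $\partial J$, and has the fluxes $m_e$ for $\sigma\ge2$.
With $\varphi^0$ in place of $\tilde\varphi$, the function $\psi=\varphi-\varphi^0$ solves \eqref{E:Lin} for $g=\dv\bj(B,\nabla\varphi^0)$, which has bounded support and mean zero.
By Lemma \ref{L:SV} and local elliptic estimates, summed with the weight $e^{2\mu\sigma}$, we obtain for small $\mu$ and every $k\ge2$ that $\psi$ belongs to
\[
\mathcal X_k:=\Bigl\{\psi\Bigm| e^{\mu\sigma}\nabla\psi\in H^k(J),\ \partial_\bn\psi=0,\ \int_K\psi=0\Bigr\}.
\]
Here and in the next space, the weight is understood to multiply each derivative.

\emph{Dependence on the parameters.}
Let $\mathcal Y_k:=\{g\mid e^{\mu\sigma}g\in H^{k-1}(J),\ \int_Jg=0\}$.
Since $H^k(J)$ is an algebra embedded into $L^\infty(J)$, the map
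\[
\mathcal P\times\mathcal X_k\ni(B,m,\psi)\longmapsto\dv\bj(B,\nabla\varphi^0+\nabla\psi)\in\mathcal Y_k
\]
is well-defined and smooth near a given solution; the mean vanishes because $\sum_em_e=0$.
Its derivative in $\psi$ is $\dv(\bH\nabla\,\cdot\,)$ with $\bH=\bH(B,\nabla\varphi)$.
This operator is an isomorphism from $\mathcal X_k$ onto $\mathcal Y_k$ for small $\mu$.
Indeed, for $g\in\mathcal Y_k$, the inequality \eqref{E:Hardy} and the Lax--Milgram theorem give a solution of \eqref{E:Lin} with $\mathbf G=\bH$ and with gradient in $L^2(J)$.
Its conormal condition is the Neumann condition, because $\bH\bn=\varrho\bn$.
By Lemma \ref{L:SV} and local elliptic estimates, it lies in $\mathcal X_k$ after normalization and is unique there.

The implicit function theorem now shows that $\cA_v$ is open.
The case $k=2$ shows that the ellipticity bounds, and hence $\mu$, can be chosen locally uniformly in $\cA_v$.
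By uniqueness, $(B,m)\mapsto\psi\in\mathcal X_k$ is then locally smooth for each $k$ with this $\mu$.
The Sobolev inequality gives exponential decay of all derivatives of $\nabla\psi$, and integration along the ends gives (ii).
\end{proof}

If $\varphi$ is a junction flow for $(B,m)$ and $\lambda>0$, then $\lambda\varphi$ is one for $(\lambda^2B,\lambda^{(\gamma+1)/(\gamma-1)}m)$, with the same Mach numbers.
Together with (i), this gives the Mach number threshold mentioned in the introduction.

\section{Extension}\label{S:Ext}
Let $(\rho,u)$ be an unchoked network flow on $I\supset[0,T]$.
We fix $t_-<0$ in $I$.
All estimates in this section and the next are uniform for $t\in[t_-,T]$.

\subsection{Construction}
Let $\ell:=\min_e\ell_e$ and $12\ep<\ell$.
The \emph{star} of $v$ consists of its core and the parts $\{s<\ell/3\}$ of the adjacent pipes.
Outside the stars we put $V_\E:=\overline V$.

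In the star of $v$, let $\varphi(t,\xi)$ be the junction flow with parameters $(B_v(t),m(t))$, and let $W_v=(B_v,\nabla_\xi\varphi)$.
Since $V_e$ is subsonic, $U_e=u_e(t,0)$.
We write $V_e^0:=V_e(t,0)=(B_v,U_e\ba_e)$ and introduce the potentials
\[
\Phi_v(t):=-\int_0^tB_v\,dt',\qquad\Phi_e(t,s):=\Phi_v(t)+\int_0^su_e(t,s')\,ds'.
\]
By \eqref{E:Edge} and the continuity of $B$ at $v$, we have $\partial_t\Phi_e=-B_e$.
Let $\chi$ be as in the proof of Proposition \ref{P:Junc}, and let $\zeta$ be smooth with $\zeta(s)=1$ for $s\le\ell/6$ and $\zeta(s)=0$ for $s\ge\ell/4$.
We define $\Phi_\E:=\Phi_v+\ep\varphi$ in the core and
\begin{equation}\label{E:Phi}
\Phi_\E:=\Phi_e+\ep\zeta(s)(\varphi-U_e\sigma)-\{1-\chi(\sigma)\}(\Phi_e-\Phi_v-U_es)
\end{equation}
in the pipes of the star, and we set
\[
V_\E=(B_\E,\bu_\E):=(-\partial_t\Phi_\E,\nabla\Phi_\E).
\]
The right-hand side of \eqref{E:Phi} equals $\Phi_v+\ep\varphi$ for $\sigma\le3/2$ and $\Phi_e$ for $s\ge\ell/4$.
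Moreover, $\partial_\bn\varphi=0$, and functions of $s$ have zero normal derivative on the walls of a pipe.
Hence $V_\E$ is smooth on $\overline{\Om}$ and
\begin{equation}\label{E:Exact}
\partial_t\bu_\E+\nabla B_\E=\mathbf0,\qquad\curl\bu_\E=0,\qquad\bu_\E\cdot\bn|_{\partial\Om}=0.
\end{equation}

\begin{lemma}\label{L:Comp}
For small $\ep$, the values of $V_\E$ lie in a fixed compact subset of $\cU$.
If $G$ is smooth on $\cU$, then $G(V_\E)=G(W_v)+\cO(\ep)$ in the core at $v$, and
\begin{equation}\label{E:Comp}
G(V_\E)=G(V_e)+\zeta\{G(W_v)-G(V_e^0)\}+\cO(\ep)
\end{equation}
in the pipes of the star.
In particular, $V_\E=\cO(1)$ and \eqref{E:Omega} holds.
\end{lemma}

\begin{proof}
In the core, $V_\E=W_v-(\ep\partial_t\varphi,\mathbf0)$.
In a pipe, Proposition \ref{P:Junc} gives $\varphi-U_e\sigma=\cO(1)$, and the last term of \eqref{E:Phi} is $\cO(\ep^2)$.
Therefore
\[
V_\E=V_e^0+X_1+X_2+\cO(\ep),\qquad X_1:=V_e-V_e^0=\cO(s),\qquad X_2:=W_v-V_e^0=\cO(e^{-\mu\sigma}),
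\]
where we used that $(1-\zeta)X_2$ is exponentially small in $1/\ep$.
So $V_\E$ is within $c\ep^{1/2}$ of $W_v$ for $s\le\ep^{1/2}$, and of $V_e$ for $s\ge\ep^{1/2}$.
This proves the first claim, and allows us to assume that $G\in C_c^\infty(\R^{1+d})$.
Then
\[
G(V_e^0+X_1+X_2)-G(V_e)-G(W_v)+G(V_e^0)
=\int_0^1\!\!\int_0^1D^2G(V_e^0+\lambda_1X_1+\lambda_2X_2)[X_1,X_2]\,d\lambda_1d\lambda_2
\]
is $\cO(\ep\sigma e^{-\mu\sigma})$, hence $\cO(\ep)$.
Inserting $\zeta$ causes an exponentially small change, and \eqref{E:Comp} follows.
\end{proof}

\subsection{Residual}
We write $\rho_\E:=\varrho(V_\E)$, $\bj_\E:=\bj(V_\E)$, and
\[
\cR:=\partial_t\rho_\E+\dv\bj_\E.
\]

\begin{proposition}\label{P:Res}
We have $\cR=\cO(1)$.
Moreover, the smooth solution $g$ of
\begin{equation}\label{E:g}
g-\Delta g=\cR\ \text{ in }\Om,\qquad\partial_\bn g=0\ \text{ on }\partial\Om
\end{equation}
satisfies $\|\partial_t^kg\|+\|\nabla\partial_t^kg\|\le c_k\ep$ for all $k\ge0$.
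\end{proposition}

\begin{proof}
Define $\bj_*:=\bj(W_v)$ in the cores, $\bj_*:=\bj(V_e)$ outside the stars, and
\[
\bj_*:=\bj(W_v)+\chi(\sigma)\{\bj(V_e)-\bj(V_e^0)\}-\{1-\zeta(s)\}\{\bj(W_v)-\bj(V_e^0)\}
\]
in the pipes of the stars.
This field is smooth and tangent to $\partial\Om$, and $\bj_\E-\bj_*=\cO(\ep)$ by Lemma \ref{L:Comp}.
We have $\dv\bj(W_v)=\dv\bj(V_e^0)=0$ and $\dv\bj(V_e)=-\partial_t\rho_e$.
Hence, in the pipes of a star,
\[
\dv\bj_*=-\chi\partial_t\rho_e+\frac{\chi'}{\ep}\{\bj(V_e)-\bj(V_e^0)\}\cdot\ba_e+\zeta'\{\bj(W_v)-\bj(V_e^0)\}\cdot\ba_e=-\partial_t\rho_e+\cO(\omega_\ep).
\]
There we also have $\partial_t\rho_\E=\partial_t\rho_e+\cO(\omega_\ep)$ by \eqref{E:Comp}.
The function $\cR_0:=\partial_t\rho_\E+\dv\bj_*$ is $\cO(1)$ in the cores and vanishes outside the stars.
Altogether,
\[
\cR=\cR_0+\dv(\bj_\E-\bj_*),\qquad\cR_0=\cO(\omega_\ep),\qquad\bj_\E-\bj_*=\cO(\ep).
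\]
This gives $\cR=\cO(1)$.
Since $\bj_\E-\bj_*$ is tangential, integration by parts and Lemma \ref{L:Conc} yield
\[
|(\partial_t^k\cR,\eta)|\le c_k\ep(\|\eta\|+\|\nabla\eta\|),\qquad\eta\in H^1(\Om).
\]
We differentiate \eqref{E:g} $k$ times in $t$ and test with $\eta=\partial_t^kg$ to conclude.
\end{proof}

\section{Difference estimates}\label{S:Diff}
In this section we omit the superscript $\ep$ of the solution $W$ in $\Om$, and write
\[
Y=(b,\bw):=W-V_\E.
\]

\subsection{Weak solutions}

\begin{proof}[Proof of Theorem \ref{T:Weak}]
Let $Z=(\varrho(W),\bu)$ and $Z_\E=(\rho_\E,\bu_\E)$, and define
\[
\mathcal E:=\bigl(F(Z)-F(Z_\E)-DF(Z_\E)\cdot(Z-Z_\E),1\bigr).
\]
By the remarks after \eqref{E:Energy}, $c^{-1}\|Y\|^2\le\mathcal E\le c\|Y\|^2$.
The differential relations below are meant in integrated form, between $0$ and a.a. $t$.
We take $\eta=B_\E$ in \eqref{E:W1} and $\bm\psi=\bj_\E$ in \eqref{E:W2}.
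By \eqref{E:Exact} and $\dv\bj_\E=\cR-\partial_t\rho_\E$, their sum is
\[
\frac d{dt}(DF(Z_\E),Z)=(\partial_t[DF(Z_\E)],Z)-(\partial_tZ_\E,DF(Z))+(\cR,B)+(\bff,\bj_\E).
\]
Furthermore,
\begin{gather*}
\frac d{dt}\{(DF(Z_\E),Z_\E)-(F(Z_\E),1)\}=(\partial_t[DF(Z_\E)],Z_\E),\\
0=(\dv(B_\E\bj_\E),1)=(\cR,B_\E)-(\partial_tZ_\E,DF(Z_\E)).
\end{gather*}
Combining these relations with \eqref{E:W3}, we obtain
\begin{equation}\label{E:Rel}
\begin{aligned}
\frac{d\mathcal E}{dt}\le{}&\bigl(\partial_tZ_\E,\ DF(Z)-DF(Z_\E)-D^2F(Z_\E)(Z-Z_\E)\bigr)\\
&+(\bff,\bj(W)-\bj_\E)-(\cR,b).
\end{aligned}
\end{equation}
No space derivative of $V_\E$ occurs in the first term, which is at most $c\|Y\|^2$ by Lemma \ref{L:Comp}.
For the last term, we take $\bm\psi=\nabla g$ in \eqref{E:W2} and subtract the corresponding identity for $V_\E$.
By \eqref{E:g}, this gives
\[
-(\cR,b)=\frac d{dt}(\bw,\nabla g)-(\bw,\nabla\partial_tg)-(\bff,\nabla g)-(g,b).
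\]
Proposition \ref{P:Res} now implies
\[
\frac d{dt}\{\mathcal E-(\bw,\nabla g)\}\le c(\|Y\|^2+\|\bff\|^2+\ep^2),\qquad|(\bw,\nabla g)|\le c\ep\|Y\|,
\]
and Young's and Gronwall's inequalities complete the proof.
\end{proof}

\subsection{Recovery of space derivatives}
Fix a smooth function $\theta(t)$, on which the constants may depend.
In this subsection and the next, $W$ is a smooth irrotational solution of \eqref{E:Source} with $h=(1-\theta)\cR$ on an interval $[t_0,t_1]\subset[t_-,T]$.
By \eqref{E:Exact},
\begin{gather}
\partial_t\{\varrho(W)-\rho_\E\}+\dv\{\bj(W)-\bj_\E\}=-\theta\cR,\label{E:D1}\\
\partial_t\bw+\nabla b=\mathbf0,\qquad\curl\bw=0,\qquad\bw\cdot\bn|_{\partial\Om}=0.\label{E:D2}
\end{gather}
We write $Y_k=(b_k,\bw_k):=\partial_t^kY$ and $N:=\sum_{k=0}^3\|Y_k\|$, and assume that
\begin{equation}\label{E:Boot}
\cN[Y]\le\delta_0\ep^{1/2}\quad\text{on }[t_0,t_1].
\end{equation}
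By \eqref{E:Sob},
\begin{equation}\label{E:Sup}
|Y|+|\partial_tY|+|\ep\nabla Y|\le c\ep^{-1/2}\cN[Y]\le c\delta_0.
\end{equation}
If $\delta_0$ is small, $W$ and the segments joining it to $V_\E$ therefore lie in a fixed compact subset of $\cU$, and $|\partial_tW|\le c$.

\begin{lemma}\label{L:Space}
If $\delta_0$ and $\ep$ are sufficiently small, then $\cN[Y]\le c(N+\ep)$ on $[t_0,t_1]$.
\end{lemma}

\begin{proof}
For $G=\varrho,\bj$, let $Q^G:=G(W)-G(V_\E)-DG(V_\E)Y$.
Since $V_\E=\cO(1)$, a derivative of $Q^G$ of order at most three in $(\partial_t,\ep\partial_x)$ is bounded by a sum of products of at least two derivatives of $Y$, of total order at most three.
In each product, all factors except possibly one have order at most one.
So \eqref{E:Sup} gives
\begin{equation}\label{E:Quad}
\cN[Q^G]\le c\delta_0\cN[Y],\qquad\cN[G(W)-G(V_\E)]\le c\,\cN[Y].
\end{equation}
Put $X:=N+\ep+(\delta_0+\ep)\cN[Y]$, and let $k\le2$.
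Since $\ep\nabla b_k=-\ep\bw_{k+1}$, we have
\[
\|b_k\|_{3-k}\le\|b_k\|+c\ep\|\bw_{k+1}\|_{2-k}\le cX.
\]
With $\bH_\E:=\bH(V_\E)$, the equation \eqref{E:D1} reads
\[
\ep\dv(\bH_\E\bw)=-\ep\dv\{\partial_B\bj(V_\E)b+Q^{\bj}\}-\ep\partial_t\{\varrho(W)-\rho_\E\}-\ep\theta\cR.
\]
We apply $\partial_t^k$ and use \eqref{E:Quad}, the bounds for $b_0,\dots,b_k$, and $\cR=\cO(1)$ to get
\[
\|\ep\dv(\bH_\E\bw_k)\|_{2-k}\le cX+c\sum_{i<k}\|\bw_i\|_{3-i}.
\]
Lemma \ref{L:Ell} applies with $\mathbf G=\bH_\E$ by \eqref{E:Exact} and \eqref{E:D2}.
It yields $\|\bw_k\|_{3-k}\le cX$ successively for $k=0,1,2$.
Since also $\|Y_3\|\le N$, we obtain $\cN[Y]\le cX$, and we absorb the last term of $X$.
\end{proof}

\subsection{Estimates for time derivatives}

\begin{proposition}\label{P:Time}
There are $\delta_0,C_1>0$ such that, for small $\ep$, the assumption \eqref{E:Boot} implies
\[
\cN[Y](t)\le C_1\{\cN[Y](t_0)+\ep\},\qquad t\in[t_0,t_1].
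\]
\end{proposition}

\begin{proof}
For $G=\varrho,\bj$ and $0\le k\le3$, define
\[
r_k^G:=\partial_t^k\{G(W)-G(V_\E)\}-DG(W)Y_k.
\]
For $k\ge1$, the term $Y_k$ cancels in this expression.
By the chain rule, $V_\E=\cO(1)$, and the bounds \eqref{E:Sup} for $Y_0$ and $Y_1$, we have pointwise
\begin{gather*}
|r_0^G|\le c\delta_0|Y_0|,\qquad|r_k^G|\le c\sum_{i<k}|Y_i|\quad(1\le k\le3),\\
|\partial_tr_k^G|\le c\sum_{i=0}^3|Y_i|+c|Y_2|^2\quad(0\le k\le3).
\end{gather*}
By \eqref{E:Sob}, \eqref{E:Boot}, and Lemma \ref{L:Space},
\[
\bigl\||Y_2|^2\bigr\|\le c\ep^{-1/2}\cN[Y]^2\le c(N+\ep),\qquad\text{so that}\qquad\|\partial_tr_k^G\|\le c(N+\ep).
\]

Let $\alpha$ and $\bH$ be evaluated at $W$, and put $g_k:=\partial_t^k(\theta g)$.
We apply $\partial_t^k$ to \eqref{E:D1} and test with $b_k$.
There is no boundary term, since $\bj(W)-\bj_\E$ is tangential at all times.
Using \eqref{E:Der}, \eqref{E:g}, and $\nabla b_k=-\partial_t\bw_k$, we find that
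\begin{multline*}
\bigl(\partial_t(\alpha b_k-\alpha\bu\cdot\bw_k+r_k^\varrho),b_k\bigr)+\bigl(\alpha b_k\bu+\bH\bw_k+r_k^{\bj},\partial_t\bw_k\bigr)\\
=-(g_k,b_k)+(\nabla g_k,\partial_t\bw_k).
\end{multline*}
The two terms containing $\alpha b_k\bu\cdot\partial_t\bw_k$ cancel.
Therefore the quantity
\[
\mathcal E_k:=\frac12(\alpha b_k,b_k)+\frac12(\bH\bw_k,\bw_k)+(r_k^{\bj}-\nabla g_k,\bw_k)
\]
satisfies
\begin{align*}
\frac{d\mathcal E_k}{dt}={}&-\frac12\bigl((\partial_t\alpha)b_k,b_k\bigr)+\bigl(\partial_t(\alpha\bu)\cdot\bw_k,b_k\bigr)+\frac12\bigl((\partial_t\bH)\bw_k,\bw_k\bigr)\\
&+\bigl(\partial_t(r_k^{\bj}-\nabla g_k),\bw_k\bigr)-(\partial_tr_k^\varrho+g_k,b_k).
\end{align*}
By $|\partial_tW|\le c$, the above bounds, and Proposition \ref{P:Res}, both $\mathcal E_k$ and $d\mathcal E_k/dt$ are at most $c(N^2+\ep^2)$.
Since $\alpha$ and $\bH$ are uniformly positive, we also have, for small $\delta_0$,
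\[
c^{-1}\|Y_k\|^2\le\mathcal E_k+c\sum_{i<k}\|Y_i\|^2+c\ep^2.
\]
Using this successively for $k=0,1,2,3$, we obtain
\[
N(t)^2\le c\Bigl(N(t_0)^2+\ep^2+\int_{t_0}^tN^2\,dt'\Bigr).
\]
Gronwall's inequality and Lemma \ref{L:Space} give the assertion.
\end{proof}

\subsection{Existence on the whole time interval}

\begin{proof}[Proof of Theorem \ref{T:Main}]
Consider \eqref{E:Source} with $h=(1-\theta)\cR$ and a compatible irrotational datum at $t_0\in[t_-,0]$ such that $\cN[Y](t_0)\le\delta\ep^{1/2}$.
Choose $\delta<\delta_0$ and $\ep_0$ so that $C_1(\delta+\ep_0^{1/2})<\delta_0$.
Proposition \ref{P:Local} gives a local smooth solution.
As long as \eqref{E:Boot} holds, Proposition \ref{P:Time} improves it to a strict inequality.
By continuity, \eqref{E:Boot} holds as long as the solution exists in $[t_0,T]$.
By \eqref{E:Sup}, the continuation criterion is satisfied for each fixed $\ep$.
Hence the solution exists on $[t_0,T]$ and
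\begin{equation}\label{E:Final}
\cN[Y](t)\le C_1\{\cN[Y](t_0)+\ep\},\qquad t\in[t_0,T].
\end{equation}
For $t_0=0$ and $\theta=1$, this and \eqref{E:Sob} prove (i).

For (ii), take $t_0=t_-$, a function $\theta$ with $\theta=0$ near $t_-$ and $\theta=1$ for $t\ge t_-/2$, and the datum $V_\E(t_-)$.
Near $t_-$, the extension $V_\E$ is an exact solution of \eqref{E:Source}.
So the datum is compatible and $\cN[Y](t_-)=0$.
By \eqref{E:Final}, $\cN[Y]\le C_1\ep$ on $[t_-,T]$.
For $t\ge t_-/2$ the source vanishes and $W$ solves \eqref{E:Euler}.
Thus $W(0)$ is the required datum, after decreasing $\ep_0$ if necessary.

In case (iii), the equations \eqref{E:Edge} show that $u$ and $\partial_tB$ vanish to infinite order at $t=0$ near each vertex.
The same is then true of $m$, of $\varphi$ by Proposition \ref{P:Junc}, and, for small $\ep$, of the last term in \eqref{E:Phi}.
Hence $V_\E-\overline V$ vanishes to infinite order at $t=0$ in each pipe and each core, and so does $\cR$.
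It follows that the time derivatives computed from \eqref{E:Euler} for the datum $\overline V(0)=V_\E(0)$ are those of $V_\E$.
By \eqref{E:Exact} the datum is irrotational and compatible, and $D^\ep(0)=0$.
\end{proof}

\section{Necessity of the vertex conditions and their correction}\label{S:Limit}

\subsection{Characterization of the limits}

\begin{proof}[Proof of Theorem \ref{T:Iff}]
The implication (a)$\Rightarrow$(b) follows from Theorem \ref{T:Main} (i) and (ii) after a translation in time, since $|\partial_tV_\E|\le c$ and $\|V_\E-\overline V\|\le c\ep^{1/2}$.

Assume (b), and fix $t\in I$ and a vertex $v$.
Take $I_0$ with $t$ in its interior.
We may assume that the compact set $\cK\subset\cU$ containing the values of $W^\ep$ is convex.
The convergence in (b) shows that $V_e(t,\cdot)$ has values in $\cK$.

Let $B_e^\ep(s)$ be the mean of $B^\ep$ over the cross-section at $s$, and let $m_e^\ep(s)$ be $A_e$ times the mean of $\bj(W^\ep)\cdot\ba_e$.
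Since $\nabla B^\ep=-\partial_t\bu^\ep$, $\dv\bj(W^\ep)=-\partial_t\rho^\ep$, and $\bj(W^\ep)\cdot\bn=0$, both functions are bounded in $H^1(\ep,\ell_e-\ep)$.
Their differences from $B_e$ and $A_e\rho_eu_e$ tend to zero in $L^2$, and hence uniformly.
In particular,
\begin{equation}\label{E:Trace}
B_e^\ep(\ep\sigma)\to B_e(t,0),\qquad m_e^\ep(\ep\sigma)\to m_e(t)
\end{equation}
locally uniformly in $\sigma\ge1$.

Now regard $W^\ep(t)$ as a function of $\xi=(x-v)/\ep$.
On each bounded part of $J_v$, the $L^2$-norms of $\nabla_\xi B^\ep$ and $\dv_\xi\bj(W^\ep)$ are at most $c\ep^{1/2}\|\partial_tW^\ep\|$, which tends to zero.
Along a subsequence, $B^\ep$ therefore converges in $H^1_{\rm loc}(\overline{J_v})$ to a constant $B_*$.
By \eqref{E:Trace}, $B_*=B_e(t,0)$ for every $e\ni v$.
We may also assume that $\bu^\ep$ converges weakly-$*$ in $L^\infty$ to a curl-free field $\bu_*$.
Then $W_*:=(B_*,\bu_*)$ has values in $\cK$.
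By the div-curl lemma \cite{Mur},
\[
\{\bj(W^\ep)-\bj(W_*)\}\cdot(\bu^\ep-\bu_*)\to0\quad\text{in }\mathcal D'(J_v).
\]
Thus \eqref{E:Mono} gives $\bu^\ep\to\bu_*$ strongly in $L^2_{\rm loc}(J_v)$, and by boundedness also in $L^2_{\rm loc}(\overline{J_v})$.
Consequently, $\int_{J_v}\bj(W_*)\cdot\nabla\eta\,d\xi=0$ for all $\eta\in C_c^\infty(\R^d)$, and the flux of $\bj(W_*)$ along $C_e$ is $m_e(t)$ by \eqref{E:Trace}.
Since $J_v$ is simply connected, $\bu_*$ is the gradient of a junction flow with parameters $(B_*,m(t))$.
Hence $(B_*,m(t))\in\cA_v\subset\mathcal P$, which proves (a).
\end{proof}

\subsection{First order correction}

\begin{proof}[Proof of Theorem \ref{T:First}]
Let $Y=(b,\bw)=W^\ep-V_\E$ and $\psi:=-\ep^{-1}\int_0^tb\,dt'$.
Since $Y(0)=0$, we have $Y=\ep(-\partial_t\psi,\nabla\psi)$, and \eqref{E:Main} gives
\[
\|\partial_t^k\psi\|+\|\nabla\partial_t^k\psi\|\le c\quad(0\le k\le3),\qquad|Y|\le c\ep^{1/2}.
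\]
We extend the cross-sectional means of $\psi$ from $(\ep,\ell_e-\ep)$ to $(0,\ell_e)$ by their end values.
They are bounded in $W^{3,\infty}(0,T;H^1(0,\ell_e))$; let $\Psi$ be a weak-$*$ limit along a subsequence.
By the Poincar\'e and trace inequalities on $J_v'$, the end values for two edges at $v$ differ by at most $c\ep^{1/2}\|\nabla\psi\|$.
So $\Psi$ is continuous at the vertices, that is, $\Psi\in W^{3,\infty}(0,T;H^1(\Gamma))$.
Also, $\Psi(0)=\partial_t\Psi(0)=0$.

On an edge $e$, let $\Lambda$ be the sum of the functions $\zeta(s)L_{v,e}(t)$ belonging to its two endpoints.
By the proof of Theorem \ref{T:Main} (iii), it vanishes to infinite order at $t=0$.
Over a compact subset of the open edge, \eqref{E:Phi} and Proposition \ref{P:Junc} show that $V_\E-\overline V$ equals $\ep(-\partial_t\Lambda,\nabla\Lambda)$ up to an exponentially small error.
There, the quadratic remainders in the Taylor expansions of $\varrho(W^\ep)$ and $\bj(W^\ep)$ about $\overline V$ have norm at most $c\ep^{3/2}$.
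By \eqref{E:Der}, the cross-sectional means of the differences of $B$, the axial velocity, the density, and the axial mass flux, divided by $\ep$, thus converge weakly to
\begin{equation}\label{E:Lim}
B^1=-\partial_t(\Psi+\Lambda),\quad u^1=\partial_s(\Psi+\Lambda),\quad\rho^1=\alpha(B^1-uu^1),\quad j^1=\rho u^1+u\rho^1,
\end{equation}
where $\alpha=\rho^{2-\gamma}$.
This gives the initial conditions, the equation $\partial_tu^1+\partial_sB^1=0$, and the second condition in \eqref{E:Vertex1}.

Next, let $\eta$ be a continuous function on $\Gamma$ which is smooth on the edges and constant near each vertex.
We extend it to $\Om$ as a constant on each cross-section and each core, and write $\int_\Gamma:=\sum_eA_e\int_0^{\ell_e}ds$.
By \eqref{E:Euler}, \eqref{E:Edge}, and \eqref{E:Vertex},
\begin{equation}\label{E:Mass}
\frac d{dt}\Bigl\{(\rho^\ep,\eta)-\int_\Gamma\rho\eta\Bigr\}=(\bj(W^\ep),\nabla\eta)-\int_\Gamma\rho u\,\partial_s\eta.
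\end{equation}
Define $\rho_*:=\varrho(W_v)$ in the cores, $\rho_*:=\rho_e+\zeta\{\varrho(W_v)-\rho_e(t,0)\}$ in the pipes of the stars, and $\rho_*:=\rho_e$ elsewhere.
By \eqref{E:LM} and the exponential decay,
\[
(\rho_*,\eta)=\int_\Gamma\rho\eta+\ep\sum_vM_v\eta(v)+o(\ep);
\]
the terms $-A_e\rho_e(t,0)$ in $M_v$ account for the intervals $0<s<\ep$.
By Lemma \ref{L:Comp} and \eqref{E:Main}, $\|\rho^\ep-\rho_*\|\le c\ep$.
So the parts of $\Om$ within distance $r\ge\ep$ of the vertices contribute at most $cr^{1/2}$ to $\ep^{-1}(\rho^\ep-\rho_*,\eta)$.
Hence this quantity converges to $\int_\Gamma\rho^1\eta$ weakly in $L^2(0,T)$.
Dividing \eqref{E:Mass} by $\ep$ and passing to the limit, we get
\begin{equation}\label{E:Mass1}
\int_\Gamma(\partial_t\rho^1)\eta+\sum_v\frac{dM_v}{dt}\eta(v)=\int_\Gamma j^1\partial_s\eta.
\end{equation}
By density, this holds for all $\eta\in H^1(\Gamma)$.
It gives $\partial_t\rho^1+\partial_sj^1=0$, so that $j^1$ has traces, and then the first condition in \eqref{E:Vertex1}.

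It remains to show that the limit does not depend on the subsequence.
The difference of two limits satisfies \eqref{E:Lim} and \eqref{E:Mass1} with $\Lambda=0$, $M_v=0$, and zero initial data.
For this difference, $\eta=B^1$ is admissible in \eqref{E:Mass1}.
The same cancellation as in Proposition \ref{P:Time} gives
\[
\frac d{dt}\int_\Gamma\{\alpha|B^1|^2+(\rho-\alpha u^2)|u^1|^2\}\le c\int_\Gamma(|B^1|^2+|u^1|^2).
\]
Since $\rho-\alpha u^2>0$, the difference vanishes by Gronwall's inequality.

Finally, the upper bound of order $\ep$ for the error away from the vertices follows from \eqref{E:Omega} and \eqref{E:Main}.
If some $M_v$ or $L_{v,e}-L_{v,e'}$ is not constant, then \eqref{E:Vertex1} excludes $(\rho^1,u^1)=(0,0)$.
By weak lower semicontinuity, the normalized space-time $L^2$-norm of $W^\ep-\overline V$ over some compact part of an open edge is then at least $c^{-1}\ep$ for all small $\ep$.
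\end{proof}

\end{document}
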